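# Lattice Green function asymptotics, uniformly in the mass, the direction and the exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C_a^{(q)}(x)$ be the kernel of $(a^2-\Delta)^{-q}$, where $\Delta$ generates an irreducible centred finite-range random walk on $\mathbb Z^d$. We prove a single asymptotic formula with relative error $O(1/|x|)$, uniformly in the direction of $x$, in all $a\in(0,\infty)$ and in all $q\in(0,\infty)$. It extends to an expansion of every order with the same uniformity. For bounded $a$, exponential moments can replace finite range. For large $a$ the Ornstein–Zernike amplitude acquires an arithmetic factor, which we identify. We also solve an open problem of Michta and Slade: their Ornstein–Zernike formula is a uniform upper bound if and only if $|d-2q|\le1$.

## 1. Introduction and results

### 1.1 Setting

Let $d\ge1$. Let $D$ be the step distribution of an irreducible mean-zero random walk on $\mathbb Z^d$, with support $S\not\ni0$. We call $D$ *symmetric* if $D(y)=D(-y)$. Put
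$$p_t(x)=e^{-t}\sum_{n\ge0}\frac{t^n}{n!}D^{*n}(x),\qquad \Lambda(\theta)=\sum_yD(y)(e^{\theta\cdot y}-1).$$
For $a,q>0$ we study
$$C_a^{(q)}(x)=\int_{[-\pi,\pi]^d}\frac{e^{-ik\cdot x}}{(a^2-\Lambda(ik))^q}\frac{dk}{(2\pi)^d}=\frac1{\Gamma(q)}\int_0^\infty t^{q-1}e^{-a^2t}p_t(x)\,dt.\tag{1}$$
Let $U$ be the interior of $\{\theta\in\mathbb R^d:\Lambda(\theta)<\infty\}$. We assume one of the following.

* **(F)** $S$ is finite, and $a\in(0,\infty)$ is arbitrary.
* **(E)** $a\in(0,a_0]$, where $a_0$ is fixed and $\{\Lambda\le a_0^2\}\subset U$.

If $D$ has all exponential moments, (E) holds for every $a_0$. Throughout, $x\ne0$, $r=\|x\|_2$ and $\nu=d/2-q$.

### 1.2 The best previous results

Michta and Slade [MS, Theorem 1.3] treat the nearest-neighbour walk with $q$ fixed. They obtain the leading term of $C_{a_n}^{(q)}(nx)$, without a rate, in two separate regimes: $a_n$ bounded with $na_n\to\infty$ (Ornstein–Zernike decay), and $a_n=s/n$ (critical decay). They ask [MS, §1.4.4] for which $d,q$ their Ornstein–Zernike formula is a bound uniformly in $a>0$ and $x\neq0$. Earlier results for $q=1$ include [NS, MY1, MY2]. Higher-order terms at $a=0$ are classical [Du, Ma, Uc].

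The strongest uniform result I know is the Crossover Theorem of Liu and Slade [LS]. For walks invariant under coordinate permutations and reflections, and for $q=1$, it gives
$$C_a^{(1)}(x)=\mathcal M_G\,(1+O(r^{-\varepsilon}))\quad\text{for some }\varepsilon>0.$$
Here $\mathcal M_G$ is defined below, with $\kappa=0$. The estimate is uniform for bounded $a$. When $d\le2$ it also requires $ar$ to be bounded below.

The present paper improves on these results as follows.

1. The error is reduced to $O(1/r)$, with a sharp refinement for symmetric walks, and the expansion is obtained to all orders.
2. For finite range, the estimate is uniform over all masses. The formulas of [MS, LS] are false in this generality.
3. All $q>0$ are covered, uniformly in $q$.
4. No symmetry is needed, and no lower bound on $ar$ is needed in any dimension.
5. The question of [MS] is answered for all $d$ and $q$.

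The theorem of [LS] also covers signed kernels with finitely many tilted moments, and thereby self-avoiding walk and percolation. Those cases are not treated here.

### 1.3 The main theorem

Choose an auxiliary parameter $\kappa\ge0$. The choice $\kappa=0$ is simplest for fixed $q$, and $\kappa=q$ gives uniformity in $q$. There is a unique pair $(\mu,T)\in U\times(0,\infty)$ with
$$T\,\nabla\Lambda(\mu)=x,\qquad \Lambda(\mu)+\kappa/T=a^2\tag{2}$$
(see §2.1). Define
$$\alpha=\sqrt{\Lambda(\mu)}\le a,\qquad b=\min(\alpha,1),\qquad \Sigma=\nabla^2\Lambda(\mu),\qquad z=x\cdot(T\Sigma)^{-1}x .$$
We will see that $z\asymp br$. With $\Lambda^*$ the Legendre transform of $\Lambda$, put
$$R(t)=e^{t\Lambda^*(x/t)}p_t(x),\qquad R_G=\det(2\pi T\Sigma)^{-1/2}.$$
Thus $R(T)$ is the probability that the walk with jump rates $D(y)e^{\mu\cdot y}$ is at its mean position $x$ at time $T$, and $R_G$ is its Gaussian approximation. The main term is
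$$\mathcal M=\frac{T^q}{\Gamma(q)}\,R(T)\,\mathcal K\,e^{-\mu\cdot x},\qquad \mathcal K=2e^z\Big(1+\frac{2\kappa}z\Big)^{\nu/2}K_\nu\big(\sqrt{z^2+2\kappa z}\big),\tag{3}$$
where $K_\nu$ is the modified Bessel function of the second kind. Let $\mathcal M_G$ be the same expression with $R_G$ in place of $R(T)$.

To describe the corrections, use the variables
$$t=Te^{-s},\qquad w=e^s-1,\qquad Q=z(\cosh s-1)=\frac{zw^2}{2(1+w)}.$$
Define $F$, $\phi$ and $A$, with $\phi(0)=0$, by
$$F(t)=\alpha^2t+t\Lambda^*(x/t)-\mu\cdot x=Q\,(1+\phi(w)),\qquad A(w)=\frac{t^{d/2}R(t)}{T^{d/2}R(T)}.\tag{4}$$
Let $\langle\cdot\rangle$ denote the average for the measure $\mathcal K^{-1}e^{\nu s-\kappa e^{-s}-Q}\,ds$ on $\mathbb R$. This is a probability measure, by the standard integral for $K_\nu$. Treating $Q$ as a constant when differentiating, set
$$P_n(Q)=\frac1{n!}\,\partial_w^n\big[A(w)e^{-Q\phi(w)}\big]_{w=0},\qquad E_n=\langle w^nP_n(Q)\rangle .$$
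Then $E_0=1$. Since $w^nP_n(Q)$ is a Laurent polynomial in $e^s$, each $E_n$ is a finite linear combination of the ratios $K_{\nu+k}/K_\nu$, $k\in\mathbb Z$, evaluated at $\sqrt{z^2+2\kappa z}$.

**Theorem 1.** *Assume (F) or (E), and fix $q_0\ge0$ and an integer $N\ge1$. The following hold for all $r\ge r_0$, all admissible $a$, and all $q>0$, $\kappa\ge0$ with $|\kappa-q|\le q_0$. The number $r_0$ and the implied constants depend only on $D,q_0,N$, and on $a_0$ in case (E).*

*(a) We have*
$$C_a^{(q)}(x)=\mathcal M\,\big(1+O(r^{-1})\big).$$
*If $D$ is symmetric, the error is $O(b/r+r^{-2})$.*

*(b) With $\delta=r^{-1}+\sqrt{b/r}$, we have $E_n=O(\delta^n)$ for $n<N$, and*
$$C_a^{(q)}(x)=\mathcal M\Big(\sum_{n<N}E_n+O(\delta^N)\Big).$$

*(c) Under (E), part (a) also holds with $\mathcal M_G$ in place of $\mathcal M$. Part (b) also holds if $R(t)$ is replaced, in both $\mathcal M$ and $A$, by the truncated saddle-point series $t^{-d/2}\sum_{k<N}\mathcal A_k(x/t)t^{-k}$ of Lemma 6.*

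In particular, for a finite-range walk and $\kappa=q$, the constant in (a) depends on the walk alone.

If $d>2q$, take $\kappa=0$ and let $a\downarrow0$ in (c). This gives the massless formula, with $\Sigma_0=\nabla^2\Lambda(0)$:
$$C_0^{(q)}(x)=\frac{2^\nu\,\Gamma(\nu)}{\Gamma(q)\sqrt{\det(2\pi\Sigma_0)}}\,(x\cdot\Sigma_0^{-1}x)^{-\nu}\,\big(1+O(r^{-1})\big).\tag{5}$$
For symmetric $D$ the error is $O(r^{-2})$. Section 6 shows that neither term of the error $b/r+r^{-2}$ can be improved.

### 1.4 Large masses

For unbounded $a$, the factor $R(T)$ need not be close to $R_G$. Under (F), let $\lambda_y=TD(y)e^{\mu\cdot y}$ for $y\in S$. Every sequence of parameters has a subsequence along which
$$\lambda_y\to\infty\ \ (y\in H),\qquad \lambda_y=O(1)\ \ (y\in L),\tag{6}$$
for some partition $S=H\sqcup L$. Let $\mathbb L$ be the group generated by $H$, and let $\rho$ be its rank. Write $\tilde y\in\mathbb Z^\rho$ for the coordinates of $y\in\mathbb L$ in a fixed basis of $\mathbb L$. Put $B_H=\sum_{y\in H}\lambda_y\tilde y\tilde y^{\mathsf T}$, with an empty determinant read as $1$. Let $X_y$ be independent Poisson variables with means $\lambda_y$.

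**Theorem 2.** *Assume (F). Along any sequence with $r\to\infty$, $|\kappa-q|\le q_0$ and (6),*
$$C_a^{(q)}(x)\sim\frac{T^q\,\mathcal K\,e^{-\mu\cdot x}}{\Gamma(q)\sqrt{\det(2\pi B_H)}}\;\mathbb P\Big(\sum_{y\in L}X_y\,y\in x+\mathbb L\Big).$$
*In particular, $C_a^{(q)}(x)\sim\mathcal M_G$ if $H$ generates $\mathbb Z^d$.*

For example, let $D$ be uniform on $\{\pm1,\pm2\}\subset\mathbb Z$. Fix $q$, take $\kappa=0$, and let $x\to+\infty$ with $a\asymp x$. Then $e^\mu\sim2a$, $\lambda_2\sim x/2$, $\lambda_1\sim x/(4a)$ and $\lambda_{-1},\lambda_{-2}\to0$. Hence $\mathbb L=2\mathbb Z$ and $B_H\sim T\Sigma/4$, so
$$C_a^{(q)}(x)/\mathcal M_G=1+(-1)^xe^{-x/(2a)}+o(1).$$

### 1.5 The nearest-neighbour walk

Here we fix $q$ and take $\kappa=0$. As in [MS], let $u>0$ solve $\sum_j\sqrt{1+x_j^2u^2}=d(1+a^2)$. Put $V_j=\sqrt{x_j^2+u^{-2}}$. Then
$$T=d/u,\qquad \sinh\mu_j=ux_j,\qquad T\Sigma=\operatorname{diag}(V_j),\qquad z=\sum_jx_j^2/V_j,$$
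and $\mu\cdot x$ is the exponent $m_a|x|_a$ of [MS]. Also
$$R(T)=\prod_jR_j,\qquad R_j=e^{\mu_jx_j-V_j}I_{x_j}(1/u),$$
where $I_n$ is the modified Bessel function of the first kind. Once its constant is inserted, the Ornstein–Zernike expression of [MS, Theorem 1.3(i)] becomes
$$\mathcal O=\frac{(d/u)^q\,e^{-m_a|x|_a}}{\Gamma(q)(2\pi)^{(d-1)/2}\sqrt{z\,V_1\cdots V_d}}.$$
Let $\Psi(z)=\sqrt{2z/\pi}\,e^zK_\nu(z)$.

**Theorem 3.** *For the nearest-neighbour walk, uniformly in all $a>0$ and all $x\ne0$,*
$$C_a^{(q)}(x)\asymp\mathcal O\;\Psi(z)\prod_{j=1}^d\min(1,V_j)^{1/2}.\tag{7}$$
*Moreover:*

*(a) $C_a^{(q)}(x)\lesssim\mathcal O$ uniformly in $a>0$ and $x\neq0$ if and only if $|d-2q|\le1$.*

*(b) $C_a^{(q)}(x)\gtrsim\mathcal O$ uniformly in $0<a\le1$ and $x\ne0$ if and only if $|d-2q|\ge1$.*

*(c) $C_a^{(q)}(x)\sim\mathcal O$, uniformly in the direction of $x$, whenever $r^{-1}\ll a\ll r^{1/2}$. If instead $x=ne_1$, $n\to\infty$ and $n/(da^2)\to v\in(0,\infty)$, then*
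$$C_a^{(q)}(x)/\mathcal O\to\big(\sqrt{2\pi v}\,e^{-v}I_0(v)\big)^{d-1}.$$

### 1.6 Method

Exponential tilting and the integral (1) are classical, and comparison with a drifting Brownian motion is the viewpoint of [LS]. The main difficulty is large $a$. There the tilted walk degenerates, and its different steps occur on unrelated scales. Gaussian limits for linearly constrained Poisson variables are known when all means grow at the same rate [HPT, TKT]. Section 4 gives estimates that hold for arbitrary means.

Below, $c$ and $c_1$ denote positive constants that may change from line to line. Unless stated otherwise, these constants and those in $\lesssim$ and $\asymp$ have the dependence allowed in Theorem 1. A bound on a $k$-th derivative may also depend on $k$.

## 2. Reduction to an average

### 2.1 The saddle point

The function $\Lambda$ is nonnegative, convex and lower semicontinuous. It grows superlinearly, because $S$ lies in no closed half-space bounded by a hyperplane through $0$. Its sublevel sets are therefore compact. Its Hessian is positive definite on $U$, so $\nabla\Lambda$ is a diffeomorphism from $U$ onto an open set, with inverse $\theta(v)=\nabla\Lambda^*(v)$.

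Suppose $\{\Lambda\le a_0^2\}\subset U$. By compactness, $\Theta=\{\Lambda\le a_1^2\}\subset U$ for some $a_1>a_0$. Write $\hat x=x/r$. For $0\le\beta\le a_1$, the maximiser of $\theta\cdot\hat x$ on $\{\Lambda\le\beta^2\}$ is unique and depends continuously on $\beta$. At the maximiser, $\Lambda=\beta^2$ and $\nabla\Lambda=\sigma_\beta\hat x$, where $\sigma_0=0$ and $\sigma_\beta>0$ for $\beta>0$. So the segment $[0,\sigma_{a_1}]\hat x$ lies in the compact set $\nabla\Lambda(\Theta)$.

On $[0,\sigma_{a_1}]$, the function $\ell(\sigma)=\Lambda^*(\sigma\hat x)$ therefore has bounded derivatives of each order, and $\ell''\asymp1$, uniformly in $\hat x$. Furthermore,
$$\Lambda(\theta(\sigma\hat x))=\sigma\ell'(\sigma)-\ell(\sigma),\qquad \frac d{d\sigma}\Lambda(\theta(\sigma\hat x))=\sigma\ell''(\sigma)\asymp\sigma .\tag{8}$$
It follows that $\sigma_\beta\asymp\beta$ and $\sigma_{a_1}-\sigma_{a_0}\ge c$.

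With $\sigma=r/T$, the system (2) reads $\Lambda(\theta(\sigma\hat x))+\kappa\sigma/r=a^2$. By (8) it has exactly one solution when $a\le a_0$. Under (F), $a_0$ is arbitrary, so this holds for every $a$.

From now on $\sigma=r/T=\sigma_\alpha$. Then $\mu\cdot x=T\sigma\ell'(\sigma)$ and $z=T\sigma^2\ell''(\sigma)$. By (8),
$$F(t)=\frac T{1+w}\big[\ell((1+w)\sigma)-\ell(\sigma)-w\sigma\ell'(\sigma)\big].$$
Taylor's formula now gives, as long as $(1+w)\sigma\le\sigma_{a_1}$,
$$1+\phi(w)=2\int_0^1(1-\tau)\frac{\ell''((1+\tau w)\sigma)}{\ell''(\sigma)}\,d\tau .\tag{9}$$

Since $t\Lambda^*(x/t)=\sup_\theta(\theta\cdot x-t\Lambda(\theta))$, the function $F$ is convex and nonnegative on $(0,\infty)$, with $F(T)=0$. Chernoff's bound gives $R(t)\le1$.

Finally, substituting $t=Te^{-s}$ in (1) and using (2)–(4) yields the exact identity
$$C_a^{(q)}(x)=\mathcal M\,\big\langle A(w)e^{-Q\phi(w)}\big\rangle .\tag{10}$$

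### 2.2 The reference measure

Put $g(s)=e^{-s}-1+s\ge0$ and $\omega=\nu+\kappa$. Then $|\omega|\le d/2+q_0$. The density of $\langle\cdot\rangle$ equals
$$J(z)^{-1}e^{\omega s-\kappa g(s)-Q},\qquad J(z)=\int_{\mathbb R}e^{\omega s-\kappa g(s)-z(\cosh s-1)}\,ds .$$
Let $\Omega=(d+1)/2+q_0$.

**Lemma 4.** *For $0<\gamma\le1$, uniformly in $z>0$ and $\kappa\geq0$,*
$$J(\gamma z)\le\gamma^{-\Omega}J(z),\qquad \big\langle(1+Q)^ke^{(1-\gamma)Q}\big\rangle\lesssim_{k,\gamma}1,\tag{11}$$
$$|\langle w\rangle|+|\langle wQ\rangle|\lesssim1/z.\tag{12}$$

*Proof.* If $f$ and $f'$ grow at most exponentially in $s$, integration by parts gives
$$\langle f\,(z\sinh s+\kappa g')\rangle=\langle f'+\omega f\rangle.\tag{13}$$
Take $f=\tanh(s/2)$. Then $fz\sinh s=Q$, $fg'\ge0$ and $f'\le1/2$. Hence $-zJ'(z)/J(z)=\langle Q\rangle\le\Omega$ for every $z$. Integrating gives the first bound in (11). The second follows because $\langle e^{(1-\gamma/2)Q}\rangle=J(\gamma z/2)/J(z)$.

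Since $g'=\sinh s-Q/z$, identity (13) can be rewritten as
$$z\langle f\sinh s\rangle=\frac z{z+\kappa}\langle f'+\omega f\rangle+\frac\kappa{z+\kappa}\langle fQ\rangle .$$
Taking $f=1$ shows that $z\langle\sinh s\rangle=O(1)$. Taking $f=Q$, for which $f'=z\sinh s$, then shows that $z\langle Q\sinh s\rangle=O(1)$. Since $w=\sinh s+Q/z$, (12) follows. ∎

### 2.3 The key estimates

**Proposition 5.** *We have $z\asymp br$ for all $x\ne0$. There is a constant $\gamma\in(0,1]$ such that, for $r\ge r_0$, some interval $W\subset(-1,\infty)$ containing $0$ has the following properties.*

*(i) On $W$, $1+\phi\ge\gamma$ and $|A^{(k)}|+|\phi^{(k)}|\lesssim b^k$ for each $k\ge0$.*

*(ii) If $w\notin W$, then $Q\ge cr$.*

*(iii) $\langle Ae^{-Q\phi}\mathbf 1_{w\notin W}\rangle\lesssim e^{-cr}$.*

*(iv) If $D$ is symmetric, then $|A'(0)|+|\phi'(0)|\lesssim b^2+b/r$.*

This is proved in §3 for bounded $\alpha$ and in §5 for large $\alpha$.

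*Proof of Theorem 1(a) and (b).* From $w^2=(2Q/z)(1+w)$ we get $|w|\le\sqrt{2Q/z}+2Q/z$. Since $z\asymp br$,
$$b|w|\lesssim\delta(1+Q).\tag{14}$$
By (i), $|P_n(Q)|\lesssim b^n(1+Q)^n$. Thus $|w^nP_n(Q)|\lesssim\delta^n(1+Q)^{2n}$, and $E_n=O(\delta^n)$ by (11).

For $w\in W$, Taylor's theorem at fixed $Q$, together with (i) and (14), gives
$$\Big|A(w)e^{-Q\phi(w)}-\sum_{n<N}w^nP_n(Q)\Big|\lesssim\delta^N(1+Q)^{2N}e^{(1-\gamma)Q}.$$
By (11), the average of the right side is $O(\delta^N)$.

Off $W$ we have $1\le e^{(Q-cr)/2}$ by (ii). So by (11) the polynomial terms contribute $O(e^{-cr/2})$ there. The remaining term is bounded by (iii). Since $e^{-cr/2}\lesssim r^{-N}\le\delta^N$, part (b) follows from (10).

For (a), take $N=2$ and note that $\delta^2\asymp b/r+r^{-2}$. By (12),
$$|E_1|=|A'(0)\langle w\rangle-\phi'(0)\langle wQ\rangle|\lesssim\frac{|A'(0)|+|\phi'(0)|}{br}.$$
This is $O(1/r)$ by (i). For symmetric $D$ it is $O(b/r+r^{-2})$ by (iv). ∎

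## 3. Bounded tilt

In this section $\alpha\le a_0$ and $\{\Lambda\le a_0^2\}\subset U$. This covers (E). It also covers (F) when $\alpha\le1$, with $a_0=1$.

We need a differentiable form of the classical saddle-point expansion [Da].

**Lemma 6.** *There is a smooth function $\mathcal A(v,h)$ on $\nabla\Lambda(U)\times[0,\infty)$ such that*
$$t^{d/2}R(t)=\mathcal A(x/t,1/t)\quad\text{if }x/t\in\nabla\Lambda(U),\qquad \mathcal A(v,0)=\det\big(2\pi\nabla^2\Lambda(\theta(v))\big)^{-1/2}.$$
*If $D$ is symmetric, then $\mathcal A$ is even in $v$. We write $\mathcal A_k(v)=\partial_h^k\mathcal A(v,0)/k!$.*

*Proof.* Let $\psi_v(k)=\Lambda(\theta(v)+ik)-\Lambda(\theta(v))-ik\cdot v$. For $h>0$ define
$$\mathcal A(v,h)=h^{-d/2}\int_{[-\pi,\pi]^d}e^{\psi_v(k)/h}\frac{dk}{(2\pi)^d}.$$
The first identity is Fourier inversion. For symmetric $D$, evenness follows from $\psi_{-v}(k)=\psi_v(-k)$. By irreducibility, $\operatorname{Re}\psi_v(k)\le-c|k|^2$ on the cube, locally uniformly in $v$.

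Let $\chi$ be a smooth even cutoff, supported in the open cube and equal to $1$ near $0$. The part of the integral containing $1-\chi$ is $O(e^{-c/h})$ as $h\to0$, and so is each of its derivatives.

In the other part put $h=\epsilon^2$ and rescale $k$. It becomes
$$\int_{\mathbb R^d}\chi(\epsilon k)\exp\Big(\int_0^1(1-\tau)\,k\cdot\nabla^2\psi_v(\tau\epsilon k)\,k\;d\tau\Big)\frac{dk}{(2\pi)^d}.$$
Each $(v,\epsilon)$-derivative of the integrand is bounded by a polynomial in $|k|$ times $e^{-c|k|^2}$. So the integral is smooth in $(v,\epsilon)$, including at $\epsilon=0$, where it has the stated Gaussian value.

The substitution $k\to-k$ shows that the integral is even in $\epsilon$. The operator $\partial_h=(2\epsilon)^{-1}\partial_\epsilon$ preserves smooth even functions. Hence the integral is smooth in $(v,h)$ up to $h=0$. ∎

*Proof of Proposition 5 for $\alpha\le a_0$.* By §2.1, $\sigma\asymp b$. Therefore $z=r\sigma\ell''(\sigma)\asymp br$ and $1/T\asymp b/r$.

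Take $W=(-1,\epsilon/b]$, where the constant $\epsilon>0$ is so small that $(1+w)\sigma\le\sigma_{a_1}$ on $W$.

*Parts (i) and (iv).* The claims in (i) about $\phi$ follow from (9). On $W$,
$$A(w)=\frac{\mathcal A\big((1+w)\sigma\hat x,\,(1+w)\sigma/r\big)}{\mathcal A(\sigma\hat x,\,\sigma/r)}.\tag{15}$$
The arguments stay in a fixed compact set, and the denominator is $\asymp1$ for large $r$. This proves (i).

If $D$ is symmetric, then $\ell$ and $\mathcal A(\cdot,h)$ are even. Hence $\phi'(0)=\sigma\ell'''(\sigma)/(3\ell''(\sigma))=O(\sigma^2)$ and $A'(0)=O(\sigma^2+\sigma/r)$. This proves (iv).

*Part (ii).* Let $s_1=\log(1+\epsilon/b)$ and $t_1=Te^{-s_1}\asymp r$. At $s=s_1$ we have $Q\asymp z/b\asymp r$, and $Q$ increases for $s\ge s_1$.

*Part (iii).* Apply the first bound of (11) with ratio $1/r$. Restrict the integral $J(z/r)$ to $[s_1-\log(1+\epsilon),s_1]\subset[0,s_1]$, where $Q/r\lesssim1$ and $g\le g(s_1)$. This gives
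$$J(z)\ge r^{-\Omega}J(z/r)\gtrsim r^{-\Omega}e^{\omega s_1-\kappa g(s_1)}.$$

The function $e^{\omega s-\kappa g(s)}t^{d/2}$ is a constant multiple of $t^qe^{-\kappa t/T}$. For $t\le t_1$ it is at most $e^{q_0}$ times its value at $t_1$, because $t^qe^{-qt/T}$ increases on $(0,T]$. Also $A\lesssim t^{d/2}R(t)$. Consequently
$$\langle Ae^{-Q\phi}\mathbf 1_{w\notin W}\rangle\lesssim r^{\Omega+d/2}\int_0^{t_1}R(t)e^{-F(t)}\frac{dt}t .$$

For $t\le t_1$ we have $R(t)e^{-F(t)}\le e^{-F(t_1)}\le e^{-cr}$, by convexity of $F$ and (i). For $t\le1\le t_1$ we gain a further factor $O(t)$. Indeed, $R(t)e^{-F(t)}=e^{\mu\cdot x-\alpha^2t}p_t(x)$, and the series for $p_t$ gives $p_t(x)\le e\,t\,p_1(x)$ because $x\ne0$. So the integral is $O(e^{-cr}\log r)$, which proves (iii). ∎

*Proof of Theorem 1(c).* Lemma 6 gives $R(T)=R_G(1+O(1/T))$, and $1/T\asymp b/r$. This proves the first claim.

For the second, note that $\mathcal ME_n$ is linear in the Taylor coefficients at $w=0$ of the numerator of (15). Replace $\mathcal A$ by its Taylor polynomial in $h$ of degree $N-1$. For $k<N$, the $k$-th coefficient changes by $O(T^{-N})=O(b^kr^{-N})$. The argument that bounded $E_n$ then shows that $\mathcal ME_n$ changes by $O(\mathcal Mr^{-N})$, which is $O(\mathcal M\delta^N)$. ∎

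## 4. Poisson sums with arbitrary means

In this section $S$ is finite. For $\lambda\in\mathbb C^S$ and $x\in\mathbb Z^d$, define the entire function
$$\Pi_\lambda(x)=\sum_{n\in\mathbb N_0^S:\ \sum n_yy=x}\ \prod_{y\in S}e^{-\lambda_y}\frac{\lambda_y^{n_y}}{n_y!}.$$
For positive $\lambda$ it equals $\mathbb P(\sum_yX_yy=x)$, which is positive by irreducibility. Call $\zeta\in\mathbb C^S$ a *relation* if $\sum_y\zeta_yy=0$.

**Lemma 7.** *There is $c_0=c_0(S)\geq 1$ such that, for every relation $\zeta$ and every $k\in\mathbb R^d$,*
$$\Big|\sum_y\zeta_y(e^{ik\cdot y}-1)\Big|\le c_0\sum_y|\zeta_y|(1-\cos k\cdot y).$$

*Proof.* It suffices to treat real $\zeta$. The real relations in a given closed orthant form a rational polyhedral cone, which is generated by finitely many integer vectors. On this cone the left side is sublinear and the right side is linear. So it suffices to treat one integer relation $\xi$, with a constant depending on $\xi$.

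Choose $\vartheta_y\in(-\pi,\pi]$ congruent to $k\cdot y$ modulo $2\pi$. Then $\sum_y\xi_y\vartheta_y\in2\pi\mathbb Z$, and therefore
$$\Big|\sum_y\xi_y\vartheta_y\Big|\le\Big(\sum_y\xi_y\vartheta_y\Big)^2\le\|\xi\|_1\sum_y|\xi_y|\vartheta_y^2 .$$
Now use $|e^{i\vartheta}-1-i\vartheta|\le\vartheta^2/2$ and $\vartheta^2\le\frac{\pi^2}2(1-\cos\vartheta)$. ∎

**Proposition 8.** *Consider vectors $\lambda\in(0,\infty)^S$ for which $x=\sum_y\lambda_yy$ lies in $\mathbb Z^d$. Here $x=0$ is allowed.*

*(a) Along any sequence satisfying (6),*
$$\Pi_\lambda(x)\sim\det(2\pi B_H)^{-1/2}\;\mathbb P\Big(\sum_{y\in L}X_yy\in x+\mathbb L\Big).$$

*(b) There is $c_2=c_2(S)$ such that $|\Pi_{\lambda+\zeta}(x)|\le c_2\,\Pi_\lambda(x)$ for all such $\lambda$ and all relations $\zeta$ with $|\zeta_y|\le\lambda_y/(2c_0)$ for every $y$.*

*Proof.* It suffices to show that every sequence $(\lambda,\zeta)$ satisfying (6) has a subsequence along which (a) holds and $|\Pi_{\lambda+\zeta}(x)|/\Pi_\lambda(x)$ is bounded. In this proof, constants may depend on the subsequence.

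The integer vector $x-\sum_{y\in H}\lfloor\lambda_y\rfloor y$ is bounded, so we may assume it is constant. Then the coset $x+\mathbb L$ is fixed, and so is the nonempty set
$$\mathcal N=\Big\{n\in\mathbb N_0^L:\ x_n:=x-\sum_{y\in L}n_yy\in\mathbb L\Big\}.$$
Let $\pi_\lambda(n)=\prod_{y\in L}e^{-\lambda_y}\lambda_y^{n_y}/n_y!$. The probability in (a) is $\pi_\lambda(\mathcal N)=\sum_{n\in\mathcal N}\pi_\lambda(n)$. With $\Pi^H$ defined using only the steps in $H$,
$$\Pi_{\lambda+\zeta}(x)=\sum_{n\in\mathcal N}\pi_{\lambda+\zeta}(n)\,\Pi^H_{\lambda+\zeta}(x_n).\tag{16}$$

*Step 1: the steps in $L$.* By Dickson's lemma, $\mathcal N$ has finitely many minimal elements in the coordinatewise order. Each element of $\mathcal N$ can be written as $n^0+n'$, with $n^0$ minimal and $n'\ge0$. Moreover,
$$\pi_\lambda(n^0+n')\le\pi_\lambda(n^0)\prod_{y\in L}\lambda_y^{n'_y}/n'_y!\,.$$
Sum over $n'$ and $n^0$, and use that $\lambda_y$ is bounded for $y\in L$. With $|n|=\sum_yn_y$, this gives
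$$\sum_{n\in\mathcal N}2^{|n|}\pi_\lambda(n)\lesssim\pi_\lambda(\mathcal N).\tag{17}$$
Also $|\pi_{\lambda+\zeta}(n)|\lesssim2^{|n|}\pi_\lambda(n)$.

*Step 2: the steps in $H$.* Put $G=\det(2\pi B_H)^{-1/2}$. We claim that
$$\sup_{m\in\mathbb L}|\Pi^H_{\lambda+\zeta}(m)|\lesssim G,\qquad \Pi^H_\lambda(x_n)\sim G\quad\text{for each fixed }n\in\mathcal N.\tag{18}$$
This is trivial if $H$ is empty. Otherwise, Fourier inversion gives
$$\Pi^H_{\lambda+\zeta}(m)=\int_{[-\pi,\pi]^\rho}\exp\Big(\sum_{y\in H}(\lambda_y+\zeta_y)(e^{ik\cdot\tilde y}-1)-ik\cdot\tilde m\Big)\frac{dk}{(2\pi)^\rho}.\tag{19}$$
Let $\mathcal E(k)=\sum_{y\in H}\lambda_y(1-\cos k\cdot\tilde y)$.

Among linearly independent subsets $Y\subset H$ of size $\rho$, choose one maximising $\prod_{y\in Y}\lambda_y$. By the Cauchy–Binet formula, $\det B_H\lesssim\prod_{y\in Y}\lambda_y$. The map $k\mapsto(k\cdot\tilde y)_{y\in Y}$ is a surjective endomorphism of the torus, so it preserves Haar measure. Discarding the terms of $\mathcal E$ outside $Y$, we obtain
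$$\int_{[-\pi,\pi]^\rho} e^{-\mathcal E(k)/2}\,dk\lesssim\prod_{y\in Y}\lambda_y^{-1/2}\lesssim G.\tag{20}$$

Extend $y\mapsto k\cdot\tilde y$ to a linear functional on $\mathbb R^d$ and apply Lemma 7. The terms with $y\in L$ are bounded, so
$$\Big|\sum_{y\in H}\zeta_y(e^{ik\cdot\tilde y}-1)\Big|\le\tfrac12\mathcal E(k)+O(1).$$
Together with (19) and (20), this proves the first claim in (18).

For the second claim take $\zeta=0$ and $m=x_n$. The vectors $\tilde y$ generate $\mathbb Z^\rho$. So outside any fixed neighbourhood of $0$ we have $\mathcal E\ge c\min_{y\in H}\lambda_y\to\infty$. By (20), that region contributes $o(G)$.

The vector $x_n-\sum_{y\in H}\lambda_yy=\sum_{y\in L}(\lambda_y-n_y)y$ is bounded. Hence, in a small fixed neighbourhood of $0$, the exponent in (19) equals
$$-\tfrac12(k\cdot B_Hk)(1+O(|k|))+O(|k|),$$
and its real part is at most $-c\,k\cdot B_Hk$. Substitute $k=B_H^{-1/2}k'$. Since $B_H^{-1}\to0$, dominated convergence proves the second claim.

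*Step 3: conclusion.* By (17) and the first part of (18), the terms of (16) with $\zeta=0$ and $|n|>n_*$ sum to $O(2^{-n_*}G\,\pi_\lambda(\mathcal N))$. Apply the second part of (18) to the finitely many remaining terms, and then let $n_*\to\infty$. This gives $\Pi_\lambda(x)\sim G\,\pi_\lambda(\mathcal N)$, which is (a).

For general $\zeta$, (16)–(18) give $|\Pi_{\lambda+\zeta}(x)|\lesssim G\,\pi_\lambda(\mathcal N)$. With (a), this proves (b). ∎

We now return to the walk. For $x\neq0$ and $t>0$ put
$$\lambda_y(t)=tD(y)e^{\theta(x/t)\cdot y},\qquad B(t)=\sum_y\lambda_y(t)\,yy^{\mathsf T},\qquad Z(t)=x\cdot B(t)^{-1}x .$$
Then
$$\sum_y\lambda_y(t)y=x,\qquad R(t)=\Pi_{\lambda(t)}(x),\qquad Z(t)=\frac{r^2}t\,\ell''(r/t),\qquad Z(T)=z.\tag{21}$$

**Proposition 9.** *For all $x\ne0$, all $t>0$ and each $k\ge1$,*
$$|B(t)^{-1}x|\lesssim1,\qquad |(t\partial_t)^kZ(t)|\lesssim Z(t),\qquad |(t\partial_t)^kR(t)|\lesssim R(t).$$
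*The constants depend only on $S$ and $k$.*

*Proof.* We use a classical fact about weighted least squares, which goes back to Jacobi; see [St] for the resulting bound. For $f\in\mathbb R^S$, Cramer's rule and the Cauchy–Binet formula give
$$B^{-1}\sum_y\lambda_yf_y\,y=\frac{\sum_Y\det(Y)^2\big(\prod_{y\in Y}\lambda_y\big)\,v_Y}{\sum_Y\det(Y)^2\prod_{y\in Y}\lambda_y}.$$
Here $Y\subset S$ runs over bases of $\mathbb R^d$, and $v_Y$ solves $v_Y\cdot y=f_y$ for $y\in Y$. The right side is a convex combination of vectors that do not depend on $\lambda$. Therefore the vectors $\beta_y=\lambda_yB^{-1}y$ are bounded in terms of $S$ alone, and so is $B^{-1}x=\sum_y\beta_y$.

In the rest of the proof, dots and superscripts $(k)$ denote derivatives in $\log t$. Differentiating $t\nabla\Lambda(\theta)=x$ gives $\dot\theta=-B^{-1}x$. With $\eta_y=1-y\cdot\sum_{y'}\beta_{y'}$, it follows that
$$\dot\lambda_y=\eta_y\lambda_y,\qquad \dot\beta_y=\eta_y\beta_y-\sum_{y'}\eta_{y'}\,(y'\cdot\beta_y)\,\beta_{y'} .$$
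By induction, $\lambda_y^{(k)}/\lambda_y$ is a fixed polynomial in the bounded vectors $\beta_{y'}$. Thus
$$|\lambda_y^{(k)}|\lesssim\lambda_y.\tag{22}$$
In particular $\|B^{-1/2}B^{(k)}B^{-1/2}\|\lesssim1$. The derivative $Z^{(k)}$ is a finite sum of terms $\pm\, x\cdot B^{-1}B^{(k_1)}B^{-1}\cdots B^{(k_i)}B^{-1}x$. Each such term is $O(Z)$.

By (21), $\lambda^{(i)}$ is a relation for each $i\ge1$. For complex $\tau$ put $\zeta(\tau)=\sum_{i=1}^k\lambda^{(i)}\tau^i/i!$. By (22) and Proposition 8(b),
$$|\Pi_{\lambda+\zeta(\tau)}(x)|\le c_2R(t)$$
on a disc around $0$ whose radius depends only on $S$ and $k$. At $\tau=0$, the functions $\Pi_{\lambda+\zeta(\tau)}(x)$ and $R(te^\tau)$ have the same first $k$ derivatives. Cauchy's estimate now gives $|R^{(k)}|\lesssim R$. ∎

## 5. Large tilt

*Proof of Proposition 5 under (F) with $\alpha\ge1$.* Here $b=1$. We first show that
$$|\nabla\Lambda(\theta)|\asymp\Lambda(\theta)\qquad\text{when }\Lambda(\theta)\ge1.\tag{23}$$
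The upper bound holds because $S$ is finite. For the lower bound, $f=\log(1+\Lambda)$ is convex, $f(0)=0$, and $\{\Lambda\le1\}$ is bounded. So $\theta\cdot\nabla f(\theta)\ge f(\theta)\ge c|\theta|$ on $\{\Lambda\ge1\}$. Hence $|\nabla f|\ge c$ there, which proves (23).

By the monotonicity in (8), $\Lambda(\theta(x/t))\ge\alpha^2\geq 1$ for $t\le T$. Then (23) gives
$$t\,\Lambda(\theta(x/t))\asymp r\quad(t\le T),\qquad\text{and in particular}\quad\alpha^2T\asymp r.\tag{24}$$
Thus $\|B(T)\|\lesssim\sum_y\lambda_y(T)=T(1+\alpha^2)\lesssim r$, so $z\gtrsim r$. Proposition 9 gives $z\le r|B(T)^{-1}x|\lesssim r$. Hence $z\asymp r$.

*Parts (i), (ii) and (iv).* Let $W$ be the interval corresponding to $|s|\le1$. Part (ii) is immediate. By (21),
$$\frac{\ell''((1+w)\sigma)}{\ell''(\sigma)}=e^{-s}\frac{Z(Te^{-s})}{Z(T)},\qquad A(w)=e^{-ds/2}\frac{R(Te^{-s})}{R(T)}.$$
By Proposition 9, both functions are $\asymp1$ on $W$ and have bounded derivatives there. With (9), this proves (i). Part (iv) follows from (i) because $b=1$.

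*Part (iii).* Proposition 9 also gives $A\le e^{c_1|s|}$ for all real $s$. We claim that
$$F(Te^{-s})\ge cr|s|\qquad(|s|\ge1).\tag{25}$$
By (i), $F\ge cr$ at $s=\pm1$. For $s\le-1$, convexity in $t$ gives
$$F(Te^{|s|})\ge F(eT)\,\frac{e^{|s|}-1}{e-1},$$
which proves (25) on that side.

For $s\ge1$, convexity gives $F\ge cr$. In addition, for $s\geq0$, (24) gives
$$\frac d{ds}F(Te^{-s})=t\,\Lambda(\theta(x/t))-\alpha^2t\ge cr-c_1re^{-s},$$
so $F\ge crs-c_1r$. A suitable convex combination of these two lower bounds proves (25) for $s\ge1$.

Finally, $g(s)\ge g(1)$ for $|s|\ge1$, while $g(s)\le g(1)$ on $[0,1]$. Restricting the integral $J(z)$ to $[0,r^{-1/2}]$ gives $J(z)\gtrsim r^{-1/2}e^{-\kappa g(1)}$. Therefore, for large $r$,
$$\langle Ae^{-Q\phi}\mathbf 1_{w\notin W}\rangle\lesssim r^{1/2}\int_{|s|\ge1}e^{(c_1+|\omega|-cr)|s|}\,ds\lesssim e^{-cr/2}.\qquad∎$$

This completes the proof of Theorem 1.

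*Proof of Theorem 2.* Combine Theorem 1(a), identity (21) and Proposition 8(a). If $\mathbb L=\mathbb Z^d$, the probability equals $1$. In the standard basis we then have $T\Sigma=B_H+O(1)$ and $B_H^{-1}\to0$, so $\det(T\Sigma)\sim\det B_H$. ∎

## 6. The nearest-neighbour walk

*Proof of Theorem 3.* Since $\kappa=0$, we have $\alpha=a$. Sections 3 and 5 give, for all $x\ne0$,
$$T\asymp\frac r{a+a^2},\qquad z\asymp r\min(a,1).\tag{26}$$

We first show that $C_a^{(q)}(x)\asymp\mathcal M$ for all $a>0$ and $x\ne0$. For large $r$ this is Theorem 1(a). Fix one of the finitely many remaining $x$. Both $C_a^{(q)}(x)$ and
$$\mathcal M=\frac2{\Gamma(q)}T^qe^{-a^2T}p_T(x)\,e^zK_\nu(z)$$
are positive and continuous in $a$, so it suffices to compare them as $a\to0$ and as $a\to\infty$.

* As $a\to0$, use $p_t(x)\asymp t^{-d/2}$ for $t\ge1$. Then $C_a^{(q)}(x)\asymp\int_1^\infty t^{-\nu-1}e^{-a^2t}dt$, and $\mathcal M\asymp a^\nu K_\nu(z)$ with $z\asymp a$. Both have order $1$, $\log(1/a)$ or $a^{2\nu}$, according as $\nu>0$, $\nu=0$ or $\nu<0$.
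* As $a\to\infty$, use $p_t(x)\asymp t^{\|x\|_1}$ for $t\le1$. Both have order $a^{-2(q+\|x\|_1)}$.

Next, the definitions give
$$\mathcal M/\mathcal O=\Psi(z)\prod_j\sqrt{2\pi V_j}\,R_j.\tag{27}$$
Here $R_j=\mathbb P(X_+-X_-=|x_j|)$, where $X_\pm$ are independent Poisson variables with means $(V_j\pm|x_j|)/2$. Proposition 8(a), with $S=\{\pm1\}$, shows that $\sqrt{2\pi V_j}R_j\to1$ along every sequence with $V_j\to\infty$. The event $\{X_+=|x_j|,\,X_-=0\}$ shows that $e^{-V_j}\le R_j\le1$. Therefore $\sqrt{2\pi V_j}R_j\asymp\min(1,V_j)^{1/2}$, and (7) follows.

The standard asymptotics of $K_\nu$ give $\Psi(z)\to1$ as $z\to\infty$. For $z\le1$ they give
$$\Psi(z)\asymp z^{1/2-|\nu|}\quad(\nu\ne0),\qquad \Psi(z)\asymp z^{1/2}\log(2/z)\quad(\nu=0).$$
So $\Psi$ is bounded above exactly when $|\nu|\le1/2$, and bounded away from $0$ exactly when $|\nu|\ge1/2$.

The product in (7) is always at most $1$. It is $\asymp1$ for $a\le1$, because $V_j\ge T/d$. Also $z\to0$ when $a\to0$ with $x$ fixed. Since $2|\nu|=|d-2q|$, this proves (a) and (b).

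If $r^{-1}\ll a\ll r^{1/2}$, then by (26) the quantities $r$, $z$ and all $V_j$ tend to infinity. Thus (27) tends to $1$. In the last case of (c), we have $1/u\to v$. Then $z,V_1\to\infty$, while for $j\ge2$ we have $V_j\to v$ and $R_j\to e^{-v}I_0(v)$. Theorem 1(a) now gives both statements in (c). ∎

**Sharpness of Theorem 1(a).** Take the nearest-neighbour walk with $d=q=1$ and $\kappa=0$. By [MS, §1.4.3], $C_a^{(1)}(x)=e^{-m_ar}/\sinh m_a$, where $\cosh m_a=1+a^2$. This equals $\mathcal M_G$ exactly. Debye's expansion of $I_r$ [Ol, Ch. 10, §7] then gives, for fixed $a$ and $p=\tanh m_a$,
$$\frac{\mathcal M}{C_a^{(1)}(x)}=\sqrt{2\pi V_1}\,R_1=1+\frac{3p-5p^3}{24\,r}+O(r^{-2}).$$
The coefficient has magnitude $\asymp\min(a,1)$ both for small $a$ and for large $a$. So the term $b/r$ cannot be improved.

For $d=3$ and $q=1$, Duffin's expansion [Du] shows that the relative error in (5) has exact order $r^{-2}$ along a coordinate axis. So the term $r^{-2}$ cannot be improved either.
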